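\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Log-convex sequences and paranormal roots]{Log-convex sequences and paranormal roots of quasinormal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Zhou and Yang \cite[Theorem 4.12]{zy} that a paranormal operator with a quasinormal power is quasinormal. The proof compares two log-convex sequences of numbers and then applies one resolvent estimate. It needs nothing beyond the spectral theorem, and it shows that the single identity $T^{*2n}T^{2n}=(T^{*n}T^n)^2$, for some $n\ge2$, already forces a paranormal operator $T$ to be quasinormal. As a consequence, we recover their theorem that paranormal $n$-power quasinormal operators are quasinormal.
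\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\mathcal H$ is a complex Hilbert space of arbitrary dimension, $\mathbb B(\mathcal H)$ is the algebra of its bounded linear operators, and $\mathbb N=\{1,2,\dots\}$. We use the usual symbols $\ker T$, $\operatorname{ran}T$, $|T|=(T^*T)^{1/2}$ and $[S,T]=ST-TS$. Following Brown \cite{brown}, we say that $T$ is \emph{quasinormal} if $[T,T^*T]=0$. Following Sid Ahmed \cite{ahmed}, we say that it is \emph{$n$-power quasinormal} if $[T^n,T^*T]=0$. An operator $T$ is \emph{subnormal} if it has a normal extension, \emph{hyponormal} if $TT^*\le T^*T$, and \emph{of class A} if $|T|^2\le|T^2|$. The \emph{paranormal} operators of Istr\u a\c tescu \cite{istratescu} and Furuta \cite{furuta} are those for which
\[
\|Tx\|^2\le\|T^2x\|\,\|x\|,\qquad x\in\mathcal H.
\]
One has the familiar chain
\[
\text{normal}\subseteq\text{quasinormal}\subseteq\text{subnormal}\subseteq\text{hyponormal}\subseteq\text{class A}\subseteq\text{paranormal}.
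\]

The $n$-th root problem asks when membership of $T^n$ in a small class passes to an operator $T$ that is known to lie in a larger one. For normal powers, Stampfli \cite{stampfli} treated hyponormal roots, and Ando reached the end of the chain.

\begin{theorem}[{\cite[Theorem 6]{ando}}]
Every paranormal $n$-th root of a normal operator is normal.
\end{theorem}

For quasinormal powers, Curto, Lee and Yoon \cite{cly} dealt with left-invertible subnormal square roots. Pietrzycki and Stochel covered all subnormal roots in \cite{ps21}, and afterwards went two steps further.

\begin{theorem}[{\cite[Theorem 1.2]{ps23}}]
Every class A $n$-th root of a quasinormal operator is quasinormal.
\end{theorem}

Stankovi\'c and Kubrusly \cite[Question 2.11]{sk} asked about the remaining step.

\begin{question}\label{question}
Is every paranormal $n$-th root of a quasinormal operator quasinormal?
\end{question}

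Zhou and Yang \cite[Theorem 4.12]{zy} showed that the answer is yes, and theirs is the only earlier proof known to us. They first prove that $T$ commutes with $|T^n|$. To do so, they cut the spectrum of $|T^n|$ into $N$ intervals, estimate the commutator on each piece by log-convexity and a variance bound, give a separate argument for the piece containing $0$, and let $N\to\infty$. A second partition argument then yields $|T|^n=|T^n|$. With a third partition and a moment argument, they also prove that paranormal $n$-power quasinormal operators are quasinormal \cite[Theorem 4.6]{zy}.

Our purpose is to answer Question \ref{question} more simply. Like Zhou and Yang, we start from the log-convexity of $k\mapsto\|T^kx\|^2$. We then compare this sequence with $k\mapsto\langle R^{k/n}x,x\rangle$, where $R=T^{*n}T^n$. The latter is also log-convex, and the two agree at $k=0,n,2n$. When $\|T\|\le1$, this leads directly to
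\[
\bigl|\langle(T^{*k}T^k-R^{k/n})x,x\rangle\bigr|\le\|(I-zR)x\|^2,
\qquad z\in\mathbb C,\quad 1\le k\le2n.
\]
A resolvent estimate turns this inequality into the identity $T^{*k}T^k=R^{k/n}$, whose cases $k=1,2,3$ give quasinormality. The spectrum is never partitioned, no commutation relation has to be established in advance, and no earlier root theorem is used.

Section 2 contains the two lemmas that we need. In Section 3 we combine them to answer Question \ref{question} (Theorem \ref{main}). Section 4, which is not needed for that answer, gives short proofs of two results of \cite{zy} on $n$-power quasinormal operators.

\section{Log-convex sequences and a resolvent estimate}

In this paper, a \emph{log-convex sequence} is a sequence $(a_k)_{k\ge0}$ of nonnegative numbers with
\[
a_0=1,\qquad a_{k+1}^2\le a_ka_{k+2}\quad(k\ge0).
\]
By induction, either $a_k=0$ for every $k\ge1$, or $a_k>0$ for every $k$. In the second case $k\mapsto\log a_k$ is convex.

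There are two standard examples. Let $x$ be a unit vector. If $T$ is paranormal, then $(\|T^kx\|^2)_{k\ge0}$ is log-convex, by the definition applied to $T^kx$. If $Q\ge0$, then $(\langle Q^kx,x\rangle)_{k\ge0}$ is log-convex, by the Cauchy--Schwarz inequality for $Q^{k/2}x$ and $Q^{(k+2)/2}x$.

\begin{lemma}\label{scalar}
Let $n\in\mathbb N$, and let $(a_k)$ and $(b_k)$ be log-convex sequences in $[0,1]$ with $a_n=b_n>0$ and $a_{2n}=b_{2n}$. Then
\[
|a_k-b_k|\le1-\frac{a_n^2}{a_{2n}},\qquad 0\le k\le2n.
\]
\end{lemma}

\begin{proof}
All terms are positive, and $\theta=a_n^2/a_{2n}\le1$ by convexity. The affine functions that interpolate $\log a_k$ at $k=0,n$ and at $k=n,2n$ are, respectively,
\[
\frac kn\log a_n
\qquad\text{and}\qquad
\frac kn\log a_n+\Bigl(1-\frac kn\Bigr)\log\theta.
\]
A convex function lies below a secant line between the two nodes and above it elsewhere. Hence, for $0\le k\le2n$, both $\log a_k$ and $\log b_k$ lie between the two displayed numbers, which differ by at most $|\log\theta|$. Thus $\min\{a_k,b_k\}\ge\theta\max\{a_k,b_k\}$, and so
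\[
|a_k-b_k|\le(1-\theta)\max\{a_k,b_k\}\le1-\theta.\qedhere
\]
\end{proof}

\begin{lemma}\label{resolvent}
Let $D,R\in\mathbb B(\mathcal H)$ be self-adjoint, and suppose that
\begin{equation}\label{key}
|\langle Dx,x\rangle|\le\|(I-zR)x\|^2,\qquad x\in\mathcal H,\ z\in\mathbb C.
\end{equation}
Then $RD=0$.
\end{lemma}

\begin{proof}
For nonreal $z$, put $G=(I-zR)^{-1}$. Replacing $x$ by $Gx$ in \eqref{key} shows that the self-adjoint operator $G^*DG$ has norm at most $1$. Hence
\[
\|G^*D\|=\|G^*DG(I-zR)\|\le1+|z|\,\|R\|.
\]
Fix a unit vector $x$, let $E$ be the spectral measure of $R$, and put $\mu=\langle E(\cdot)Dx,Dx\rangle$. Then
\[
\int_{\mathbb R}\frac{d\mu(t)}{|1-zt|^2}=\|G^*Dx\|^2\le(1+|z|\,\|R\|)^2.
\]
By Fatou's lemma, this bound on the integral persists for real $z=s$, with $1/0=\infty$. Integrating over $s\in[-L,L]$, where $L>0$, and using Tonelli's theorem, we get
\[
\int_{\mathbb R}\Bigl(\int_{-L}^{L}\frac{ds}{(1-st)^2}\Bigr)\,d\mu(t)<\infty.
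\]
The inner integral is infinite whenever $|t|>1/L$. Since $L$ is arbitrary, $\mu$ is concentrated at $0$. Therefore $\|RDx\|^2=\int t^2\,d\mu(t)=0$.
\end{proof}

\begin{remark}
The second half of this proof is a self-adjoint instance of a known principle: a vector that lies in the range of $N-\lambda I$ for all $\lambda\ne0$, with $N$ normal, belongs to $\ker N$. See Putnam \cite{putnam} and Pt\'ak and Vrbov\'a \cite{pv}. The idea of forcing two operators to coincide by two-sided bounds that depend on a scalar parameter also has precedents, in the work of Ando \cite{ando} and Hayashi \cite{hayashi}.
\end{remark}

\section{On paranormal $n$-th roots}

Quasinormality of $T^n$ will be used only through one identity, which we take as the hypothesis of the next result.

\begin{proposition}\label{moment}
Let $n\ge2$ be an integer, and let $T\in\mathbb B(\mathcal H)$ be paranormal. If
\begin{equation}\label{identity}
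T^{*2n}T^{2n}=(T^{*n}T^n)^2,
\end{equation}
then $T$ is quasinormal.
\end{proposition}

\begin{proof}
After multiplying $T$ by a positive scalar, we may assume that $\|T\|\le1$. Put $R=T^{*n}T^n$ and $Q=R^{1/n}$. Fix $k\in\{1,2,3\}$, so that $k\le2n$, and consider the self-adjoint operator
\[
D=T^{*k}T^k-Q^k.
\]
For a unit vector $x$, the sequences $a_j=\|T^jx\|^2$ and $b_j=\langle Q^jx,x\rangle$ are log-convex and take values in $[0,1]$. By the definition of $Q$ and by \eqref{identity},
\[
a_n=b_n=\langle Rx,x\rangle,\qquad a_{2n}=b_{2n}=\|Rx\|^2.
\]
If $Rx=0$, then $a_n=b_n=0$, so $a_1=b_1=0$. Thus $Tx=Qx=0$, and $Dx=0$. If $Rx\ne0$, then $a_n>0$, and Lemma \ref{scalar} gives
\[
|\langle Dx,x\rangle|=|a_k-b_k|
\le1-\frac{\langle Rx,x\rangle^2}{\|Rx\|^2}
=\min_{z\in\mathbb C}\|x-zRx\|^2,
\]
the last equality being the formula for the squared distance from $x$ to the line $\mathbb C Rx$. So $\ker R\subseteq\ker D$, and \eqref{key} holds for all unit vectors, hence for all vectors. By Lemma \ref{resolvent},
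\[
\operatorname{ran}D\subseteq\ker R\subseteq\ker D.
\]
Thus $D^*D=D^2=0$, that is, $D=0$.

We have proved that $T^{*k}T^k=Q^k$ for $k=1,2,3$. Consequently $T^*T=Q$, $T^*QT=Q^2$ and $T^*Q^2T=Q^3$, whence
\begin{align*}
[Q,T]^*[Q,T]&=T^*Q^2T-(T^*QT)Q-Q(T^*QT)+Q(T^*T)Q\\
&=Q^3-Q^3-Q^3+Q^3=0.
\end{align*}
Therefore $T$ commutes with $Q=T^*T$.
\end{proof}

The answer to Question \ref{question} follows at once.

\begin{theorem}[{\cite[Theorem 4.12]{zy}}]\label{main}
Let $n\in\mathbb N$, and let $T\in\mathbb B(\mathcal H)$ be a paranormal operator whose $n$-th power is quasinormal. Then $T$ is quasinormal.
\end{theorem}

\begin{proof}
We may assume that $n\ge2$. Since $S=T^n$ commutes with $S^*S$, we have $S^{*2}S^2=S^*(S^*S)S=(S^*S)^2$. This is \eqref{identity}, so Proposition \ref{moment} applies.
\end{proof}

\begin{remark}
(i) The last paragraph of the proof of Proposition \ref{moment} verifies the known fact that the exponents $2$ and $3$ suffice in Embry's characterization \cite{embry} of quasinormality; see \cite[p.~135]{jjs}.

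(ii) Proposition \ref{moment} fails for $n=1$. There are bounded operators with $T^{*2}T^2=(T^*T)^2$ that are not quasinormal \cite[Example 5.5]{jjs}, and they are of class A, hence paranormal.

(iii) For operators of class A, Proposition \ref{moment} is not new. For these the sequence $(T^{*k}T^k)^{1/k}$ is known to be nondecreasing, so \eqref{identity} makes its terms with $k=n$ and $k=n+1$ equal, and a theorem of Pietrzycki \cite[Theorem 1.3]{p26} then gives quasinormality.
\end{remark}

\section{On $n$-power quasinormal operators}

The second root theorem of Zhou and Yang reduces to Theorem \ref{main}. The observation that \eqref{two} below leads to $|T^n|=|T|^n$ is theirs. We obtain this equality from approximate eigenvectors instead of a spectral partition.

\begin{theorem}[{\cite[Theorem 4.6]{zy}}]
Let $n\in\mathbb N$. A paranormal operator $T\in\mathbb B(\mathcal H)$ with $[T^n,T^*T]=0$ is quasinormal.
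\end{theorem}

\begin{proof}
Put $A=T^*T$ and $R=T^{*n}T^n$. The operator $A$ commutes with $T^n$, hence with $T^{*n}$ and with $R$. Moreover, $T^{*(n+1)}T^{n+1}=T^{*n}AT^n=RA$. For any log-convex sequence $(a_k)$, convexity and $a_0=1$ give $a_1\le a_n^{1/n}\le a_{n+1}^{1/(n+1)}$. Taking $a_k=\|T^kx\|^2$, we obtain
\begin{equation}\label{two}
\langle Ax,x\rangle^n\le\langle Rx,x\rangle,\qquad
\langle Rx,x\rangle^{n+1}\le\langle RAx,x\rangle^n
\end{equation}
for every unit vector $x$.

Let $\alpha+i\rho$, with $\alpha,\rho$ real, belong to the spectrum of the normal operator $A+iR$. This point is an approximate eigenvalue, and
\[
\|(A+iR)x-(\alpha+i\rho)x\|^2=\|Ax-\alpha x\|^2+\|Rx-\rho x\|^2.
\]
So there are unit vectors $x_j$ with $Ax_j-\alpha x_j\to0$ and $Rx_j-\rho x_j\to0$. In particular $\alpha,\rho\ge0$. Passing to the limit in \eqref{two} gives $\alpha^n\le\rho$ and $\rho^{n+1}\le\rho^n\alpha^n$. Hence $\rho=\alpha^n$, whether or not $\rho=0$. The functional calculus for $A+iR$ now yields $R=A^n$. Thus $T^n$ commutes with $R$, which means that $T^n$ is quasinormal, and Theorem \ref{main} applies.
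\end{proof}

Without paranormality, neither of the conditions ``$T^n$ is quasinormal'' and ``$T$ is $n$-power quasinormal'' implies the other when $n\ge2$ \cite[Examples 2.1 and 2.2]{zy}. The result of \cite{zy} that relates them also has a direct proof, which avoids the block matrix representation used there.

\begin{proposition}[{\cite[Theorem 2.10]{zy}}]
Let $T\in\mathbb B(\mathcal H)$, $n\in\mathbb N$ and $S=T^n$. Let $V$ be either $T$ or $S$.
\begin{itemize}
\item[(i)] If $S$ is normal, then $[S,V^*V]=0$.
\item[(ii)] If $[S,V^*V]=0$ and $\ker S^*\subseteq\ker S$, then $S$ is normal.
\item[(iii)] If $[S,V^*V]=0$ and $\dim\mathcal H<\infty$, then $\ker S^*\subseteq\ker S$.
\end{itemize}
\end{proposition}

\begin{proof}
In both cases $S$ is a power of $V$. Put $M=\overline{\operatorname{ran}S}$. Then $M$ is invariant under $V$, and $M^\perp=\ker S^*$ is invariant under $V^*$.

(i) By Fuglede's theorem, an operator that commutes with a normal operator also commutes with its adjoint. Hence $S$ commutes with both $V$ and $V^*$.

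(ii) Since $[S,V^*]V=[S,V^*V]=0$, the commutator $[S,V^*]$ vanishes on $M$. It vanishes on $M^\perp$ too, because $S$ does and $V^*M^\perp\subseteq M^\perp$. So $S$ commutes with $V^*$, and therefore with $S^*$.

(iii) In the decomposition $\mathcal H=\ker V\oplus\operatorname{ran}V^*V$, the operator $S$ annihilates the first summand and leaves the second invariant. Hence $M\perp\ker V$, so $V$ is injective on $M$, and $VM=M$ by finite dimensionality. Then $V^*M=V^*VM\subseteq M$, since $V^*V$ commutes with $S$. Thus $M^\perp$ is invariant under $V$, and $SM^\perp\subseteq M^\perp\cap M=\{0\}$.
\end{proof}

\end{document}
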